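\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newcommand{\kk}{\Bbbk}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fq}{\mathfrak{q}}

\begin{document}
\title[An exchange theorem]{An exchange theorem for embeddings of codimension at least three}
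\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{coordinate} on an affine space is a component of one of its automorphisms. Let a smooth affine variety $Z$ over a field of characteristic $0$ be embedded in two affine spaces, in one of them with codimension at least $3$. We show that the two spaces carry tame coordinates which agree on $Z$.

In particular, every closed embedding $\A^d\hookrightarrow\A^n$ with $n\ge d+3$ becomes level preserving after tame changes of coordinates. This is an algebraic counterpart of Hudson's theorem that concordance implies isotopy, and over the real numbers the bound is optimal. It follows that for $d\ge2$ the $\G_a$-actions on $\A^n$ which preserve the image generate a group with an open orbit on every power of the image.
\end{abstract}

\subjclass[2020]{14R10, 14R20}
\maketitle
{\footnotesize\tableofcontents}

\section*{Introduction}

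We work over a field $\kk$ of characteristic $0$, which need not be algebraically closed. An automorphism of $\A^n$ is \emph{tame} if it is a product of affine automorphisms and of shears $y_i\mapsto y_i+P$, where $P$ does not involve $y_i$. A closed embedding $\A^d\hookrightarrow\A^n$ is \emph{rectifiable} if an automorphism of $\A^n$ makes it linear. Abhyankar's embedding problem asks for which $d$ and $n$ all embeddings are rectifiable. Let us recall that
\begin{enumerate}[-]
\item this holds for lines in the plane \cite{AM};
\item it holds for $n\ge2d+2$, by a theorem of Kaliman, Nori and Srinivas \cite{Ka1,Sr} which followed work of Craighero and Jelonek \cite{Cr,Je};
\item it fails for real lines in $3$-space \cite{Sh}, and for complex hyperplanes in dimension $n\ge4$ \cite{OA};
\end{enumerate}
see \cite{WW} for a recent account. In topology the dividing line is codimension $3$, whatever the dimension is. A basic instance is Hudson's theorem \cite{Hud}: a concordance of codimension at least $3$ can be made level preserving. For affine spaces our main result says that the same bound works for polynomial maps.

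\begin{thm}\label{level}
Let $f\colon\A^d\hookrightarrow\A^n$ be a closed embedding, where $d\ge1$ and $n\ge d+3$. Then there are tame automorphisms $\alpha$ of $\A^d$ and $\beta$ of $\A^n$ such that
\[
\beta\circ f\circ\alpha\,(x,t)=(f_t(x),t),\qquad (x,t)\in\A^{d-1}\times\A^1,
\]
for a polynomial family of closed embeddings $f_t\colon\A^{d-1}\hookrightarrow\A^{n-1}$.
\end{thm}

A level preserving embedding of $\A^1$ is a graph, and so it is rectifiable. Thus the real trefoil of \cite{Sh} shows that $3$ cannot be replaced by $2$.

By the Gromov--Winkelmann Theorem \cite{Gr,Wi}, extended to flexible varieties by Flenner, Kaliman and Zaidenberg \cite{FKZ}, the $\G_a$-actions fixing a subvariety $Z\subseteq\A^n$ of codimension $\ge2$ generate a group which is transitive on $\A^n\setminus Z$. Theorem \ref{level} provides $\G_a$-actions that move points \emph{along} $Z$.

\begin{cor}\label{orbit}
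Let $\kk$ be algebraically closed, and let $Z\subseteq\A^n$ be a closed subvariety isomorphic to $\A^d$, where $2\le d\le n-3$. Then the group generated by the $\G_a$-actions on $\A^n$ preserving $Z$ has an open orbit in $Z^m$ for every $m\ge1$.
\end{cor}

Both statements follow from Theorem \ref{main}, which concerns arbitrary smooth affine varieties. The closest earlier work is that of Kaliman, Nori and Srinivas, which was carried over to flexible ambient varieties in \cite{Ka2}. Their proof exchanges the components of one embedding for those of another, one at a time. It needs the projection omitting a component to be an embedding, and this is the source of the bound $2d+2$. Below that bound the complete exchange may be impossible, already for curves in $\A^3$ \cite{ZC}. We show that the first exchange is possible as soon as the codimension is $3$, although the projection then has multiple points of high order.

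This falls short of rectifiability in codimension $3$. By induction on $d$, Theorem \ref{level} reduces that problem to one-parameter families all of whose fibers are rectifiable. We do not prove that such families are trivial.

Section \ref{s1} contains the general statement, the deduction of the two results above, and a transversality lemma. In Section \ref{s2} we put two projections in general position. The approximation result of Section \ref{s3} and the uniform estimate of Section \ref{s4} together give the theorem.

The idea is the following. Project $Z=\A^d$ onto a hypersurface in $\A^{d+1}$, with double point divisor $D$. Two spare components $\psi,\chi$ of the embedding remain. We try to solve the equation
\[
\psi+(\text{a polynomial in the other components})=x_d+\varphi(x_1,\dots,x_{d-1}),
\]
whose sides are coordinates on $\A^n$ and on $\A^d$, respectively. The obstructions come from chains of points of $D$ which are identified alternately by the two projections. Such chains are familiar from the work on Kolmogorov's superposition theorem, see \cite{St}. In general position there are few closed chains, but infinitesimal obstructions may remain along a closed subset $V\subseteq D$. Using nonlinear changes of the pair $(\psi,\chi)$ we solve the equation to any given order along $V$, see Proposition \ref{approx}. After a further general change of $\chi$, every error which vanishes on $V$ to a sufficiently high order can be removed, see Proposition \ref{uniform}. The main point is that this order does not depend on the pair $(\psi,\chi)$.

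\section{Main theorem}\label{s1}

\subsection{The statement and its consequences}
A \emph{tame coordinate system} on $\A^n$ is the tuple of components of a tame automorphism. Its members are \emph{tame coordinates}.

\begin{thm}\label{main}
Let $Z\subseteq\A^N$ be a smooth closed subvariety of dimension $d\ge1$, and let $f\colon Z\hookrightarrow\A^n$ be a closed embedding with $n\ge d+3$. Then $\A^N$ has a tame coordinate system $x_1,\dots,x_N$ with the following property. For every $g\in\cO(Z)$ there are a polynomial $\varphi$ and a nonzero ideal $\fe$ in $\kk[x_1,\dots,x_{d-1}]$ such that each of the functions
\[
g+\varphi+\eta\in\cO(Z),\qquad\eta\in\fe,
\]
is the pullback under $f$ of a tame coordinate of $\A^n$.
\end{thm}

For $g=x_N$ the function $g+\varphi$ is a tame coordinate of $\A^N$. Thus the two embeddings share a coordinate. The case $Z=\A^N=\A^d$ is Theorem \ref{level}.

\begin{proof}[Proof of Corollary \ref{orbit}]
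We first show by induction on $d\ge1$, over all fields of characteristic $0$, that the locally nilpotent derivations of $\cO(\A^n)$ which preserve the ideal of $Z$ span the tangent space of $Z$ at its generic point. For $d=1$ this holds since $Z$ is rectifiable.

Let $d\ge2$. By Theorem \ref{main} there are coordinates $t,t'$ on $\A^n$ which restrict to $x_d+\varphi$ and $x_d+\varphi+\eta$, where $\eta\in\kk[x_1,\dots,x_{d-1}]$ is not constant. Hence $dt\wedge dt'\ne0$ on $Z$. The generic fiber of $t$ is an affine $(n-1)$-space over $\kk(t)$, which meets $Z$ in an affine $(d-1)$-space. Apply the induction hypothesis to it, and clear denominators by a polynomial in $t$. We obtain locally nilpotent derivations of $\cO(\A^n)$ which kill $t$, are tangent to $Z$, and generically span the kernel of $dt$ on $Z$. The same applies to $t'$, and the claim follows.

These derivations remain locally nilpotent when multiplied by polynomials in $t$, respectively in $t'$. Each of $t,t'$ separates $m$ general points of $Z$. So the induced vector fields on $Z^m$ span the tangent space at a general point, and the orbit of this point is open.
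\end{proof}

\subsection{General position}
We need a jet version of the Transversality Theorem of \cite{AFKKZ}. Since our field is not closed, we include the argument.

\begin{lem}\label{jets}
Let $1\le r<N$ and $m,q\ge1$. There is a family $(g_\tau)_{\tau\in T}$ of tame automorphisms of $\A^N$, where $T$ is a dense open subset of an affine space over $\mathbb{Q}$, with the following property. For any linear surjection $\ell\colon\A^N\to\A^r$ and any $m$ distinct geometric points of $\A^N$, the map sending $\tau$ to the $q$-jets of $\ell\circ g_\tau$ at these points is smooth.
\end{lem}

\begin{proof}
Let $O$ be the smooth variety of $m$-tuples of $q$-jets of formal maps $(\A^N,0)\to\A^N$ with Jacobian $1$ and with distinct centers. Divergence free vector fields correspond to exact $(N-1)$-forms. Interpolating the primitives, we see that the polynomial ones span every tangent space of $O$. By Anders\'en's lemma \cite{An} they are linear combinations of shear fields $\lambda(x)^jw$, where $\lambda$ is a linear form with $\lambda(w)=0$. By density we may take $\lambda$ and $w$ rational. Finitely many of these fields span all tangent spaces of $O$. Let $H(\sigma)$, $\sigma\in\A^a$, be the product of their flows. For every $o\in O$ the map $\sigma\mapsto H(\sigma)o$ is smooth at $0$, hence on a dense open set.

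Put $g_\tau=H(\sigma_b)\cdots H(\sigma_1)$. The map $\tau\mapsto g_\tau o$ is smooth at $\tau$ as soon as it is smooth with respect to one of the $\sigma_i$. So its critical locus has codimension $\ge b$. For $b>\dim O$ the union of these loci over all $o\in O$ misses a dense open set $T$. Finally, composition with $\ell$ is a smooth map from $O$ to the space of jets of maps to $\A^r$. Indeed, $r<N$ components of a divergence free formal vector field can be prescribed arbitrarily.
\end{proof}

\begin{rem}\label{count}
We use the lemma in the following form. Let a variety $P$ parameterize at most $m$ distinct points of $\A^N$, together with $c$ independent linear equations on the $q$-jets at these points of a map $\A^N\to\A^r$. Then for general $(\ell,\tau)$ the subset of $P$ where $\ell\circ g_\tau$ satisfies the equations has dimension at most $\dim P-c$.

Finitely many such estimates can be achieved at once with $\ell$ and $\tau$ defined over $\kk$. We may choose $\tau$ first and $\ell$ afterwards. So, given a closed subset of dimension $j\le r$, we may also require the first $j$ components of $\ell\circ g_\tau$ to be finite on it.
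\end{rem}

\section{The double point divisor and its graph}\label{s2}

For $d=1$ a general linear projection of $f(Z)$ to $\A^{n-1}$ is a closed embedding. A shear then turns the last component of $f$ into any given function, which proves Theorem \ref{main} in this case. From now on
\[
d\ge2,\qquad e=d-1,\qquad A=\cO(Z)=\kk[f_1,\dots,f_n].
\]
The ideal of a closed subset $W\subseteq Z$ is denoted by $I_W$. We put
\[
s=(f_1,\dots,f_e),\quad \rho=(f_1,\dots,f_d),\quad \pi=(f_1,\dots,f_{n-2}),\quad B=\kk[f_1,\dots,f_{n-2}].
\]
The kernel of $d\pi$ has dimension at most $2$ at every point of $Z$. For $\kappa=1,2$ let $Z_\kappa$ be the locus where this dimension equals $\kappa$.

\subsection{The first projection}

\begin{lem}\label{first}
After composing $f$ with a tame automorphism, there is a reduced divisor $D\subseteq Z$, possibly empty, such that the following hold.
\begin{enumerate}[(a)]
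\item $I_D\subseteq B$.
\item The maps $\rho$ and $s|_D$ are finite, and $\rho$ is unramified at the generic points of $D$.
\item $\dim Z_\kappa\le e-\kappa$ for $\kappa=1,2$.
\end{enumerate}
\end{lem}

\begin{proof}
We apply Remark \ref{count} to $\pi_1=(f_1,\dots,f_{d+1})$, and make $\rho$ finite. Since $n\ge d+3$, the components of $\pi_1$ belong to $B$. The locus where $\ker d\pi_1$ contains a $\kappa$-plane has dimension at most
\[
d+\kappa(d-\kappa)-\kappa(d+1)=d-\kappa(\kappa+1)\le e-\kappa,
\]
which gives (c). Pairs of distinct points in a fiber of $\pi_1$ form a set of dimension $\le d-1$, and triples a set of dimension $\le d-2$. The pairs with $\rho$ ramified at the first point have dimension at most $2d+(d-1)-(d+1)-d=d-2$. Those for which the images of both differentials lie in one hyperplane have dimension at most $2d+d-(d+1)-2d<0$.

Thus $\pi_1$ is finite and birational onto a hypersurface which has only nodes in codimension $1$. By duality its conductor in $A$ is isomorphic to $\omega_Z$. So it defines a Cartier divisor $D$, which is generically reduced and hence reduced. A linear change of $f_1,\dots,f_d$ makes $s|_D$ finite.
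\end{proof}

If $D$ is empty, then $A=B$ and Theorem \ref{main} is clear. So we suppose that $D\ne\varnothing$. Since $D$ is Cohen--Macaulay, every finite map $D\to\A^e$ is flat. The map $\rho$ is flat too.

\subsection{The second projection}

\begin{nota}\label{graph}
Let $x_1,\dots,x_N$ be a tame coordinate system on $\A^N$ such that $p=(x_1,\dots,x_e)$ is finite on $D$. Put $C=\kk[x_1,\dots,x_e]\subseteq A$.

Let $\Sigma_0\subseteq D$ be the locus where $D$ is singular, or $s|_D$ or $\rho$ is ramified. It does not depend on $p$, and $\dim\Sigma_0<e$. Let $\Sigma$ be the union of $\Sigma_0$ and the ramification locus of $p|_D$.

For an algebraically closed field $\Omega\supseteq\kk$ we form a bipartite graph $\cG$, possibly with multiple edges. Its vertex set consists of two copies of $\A^e(\Omega)$. Its edges are the points $z\in D(\Omega)$, and $z$ joins $s(z)$ in the first copy to $p(z)$ in the second. Two distinct edges with a common vertex are at distance $1$. We put
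\[
L=2e+1\qquad\text{and}\qquad\nu=(e+1)(3L+3).
\]
\end{nota}

\begin{prop}\label{second}
The coordinate system can be chosen so that the following hold for every $\Omega$.
\begin{enumerate}[(a)]
\item There is a finite closed subset $F\subseteq D$ which contains the edges of all cycles of length $\le\nu$ in $\cG$.
\item No tree in $\cG$ with at most $\nu$ edges contains $e+1$ pairwise disjoint edges belonging to $\Sigma$.
\item Let $y\in\A^e(\Omega)$, and let $E$ be its Zariski closure over $\bar\kk$. Then the map induced by $dp$,
\[
\bigoplus_{z\in D(\Omega),\ p(z)=y}\ker d_z\pi\longrightarrow T_y\A^e/T_yE,
\]
is injective.
\end{enumerate}
\end{prop}

\begin{proof}
Each assertion follows from finitely many applications of Remark \ref{count}.

Fix the type of a connected subgraph with $m\le\nu$ edges, having $a$ vertices in the first copy of $\A^e$ and $b$ in the second. The tuples of distinct points of $D$ with the required coincidences under $s$ form a set which is quasi-finite over $(\A^e)^a$. The coincidences under $p$ are $(m-b)e$ independent equations. So for general $p$ the subgraphs of this type form a set of dimension at most $(a+b-m)e$. This number is $0$ for a cycle, which proves (a).

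For a tree the number is $e$. Requiring an edge to lie in $\Sigma_0$ confines its first vertex to $s(\Sigma_0)$. Requiring it to lie in $\Sigma\setminus\Sigma_0$ adds a tangent line to $D$ killed by $dp$, that is, $e-1$ parameters and $e$ equations. For pairwise disjoint edges each requirement lowers the bound by $1$. This proves (b).

Suppose that (c) fails. Taking a shortest relation, we find $m\le e+1$ distinct points $z_i$ over $y$ and nonzero vectors $v_i\in\ker d_{z_i}\pi$ such that $\xi=\sum dp(v_i)$ lies in $T_yE$. Fix smooth stratifications of $Z_1$ and $Z_2$, independent of $p$. Let $z_i$ lie in the stratum $S_i\subseteq Z_{\kappa_i}$.

Suppose first that $\xi=0$. The points $z_i$ depend on at most $\sum(e-\kappa_i)$ parameters. The vectors $v_i$, taken up to a common factor, depend on $\sum\kappa_i-1$ parameters. The conditions $p(z_i)=p(z_1)$ and $\xi=0$ are $me$ independent equations. So this case does not occur for general $p$.

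Let now $\xi\ne0$. We may take the $z_i$ and $v_i$ to be algebraic over $\bar\kk(E)$, and spread them out over a smooth variety $E'$ \'etale over $E$. Then $\xi$ is a nonzero vector field on $E'$. Its formal integral curve through a general point yields formal curves $\gamma_i(t)$ in $S_i$ with distinct centers, and sections $v_i(t)$ of $\ker d\pi$ along them, such that
\begin{equation}\label{ode}
p\circ\gamma_i=p\circ\gamma_1\quad(2\le i\le m),\qquad (p\circ\gamma_1)'=\sum_i dp(v_i).
\end{equation}
The maps $\pi\circ z_i$ are quasi-finite on $E'$, hence generically immersive. Therefore $\gamma_i'(0)$ and $v_i(0)$ are linearly independent.

Truncate the $\gamma_i$ modulo $t^{e+2}$ and the $v_i$ modulo $t^{e+1}$. Such data depend on at most
\[
\sum_i\big((e+2)(e-\kappa_i)+(e+1)\kappa_i\big)=me(e+2)-\sum_i\kappa_i
\]
parameters. The truncation of \eqref{ode} consists of
\[
(m-1)e(e+2)+e(e+1)=me(e+2)-e
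\]
linear equations on the jets of $p$. They are independent because $\gamma_i'(0)$ and $v_i(0)$ are. So for general $p$ the solutions form a set of dimension less than $e$. On the other hand, a formal change of parameter $\theta$ acts on this set by $(\gamma_i,v_i)\mapsto(\gamma_i\circ\theta,\ \theta'\cdot v_i\circ\theta)$. The group of these changes modulo $t^{e+2}$ has dimension $e+1$ and acts freely. Hence there are no solutions.
\end{proof}

We fix such a coordinate system. Let $V\subseteq D$ be the set of edges at distance at most $L$ from $\Sigma\cup F$. It is closed, since $s|_D$ and $p|_D$ are finite.

\begin{lem}\label{leaf}
Let $W\subseteq V$ be closed and of positive dimension. Then some irreducible component of $W$ of dimension $\dim W$ has a geometric generic point which is the only point of $W$ in its $s$-fiber, or the only one in its $p$-fiber.
\end{lem}

\begin{proof}
Adjacent edges have the same transcendence degree over $\kk$. So if the lemma fails, there is an infinite path without backtracking in $W(\Omega)$, all of whose edges have transcendence degree $\dim W>0$. The component of $\cG$ containing it does not meet $F$. Hence it has no cycles of length $\le\nu$.

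Take the edges of the path with numbers $0,\,2L+2,\dots,e(2L+2)$, and join each of them to an edge of $\Sigma$ at distance $\le L$. Together with the initial segment of the path this gives a connected subgraph with at most $\nu$ edges, which must be a tree. In this tree the $e+1$ chosen edges of $\Sigma$ are at mutual distance $\ge2$. This contradicts Proposition \ref{second}(b).
\end{proof}

\section{Approximation along the exceptional set}\label{s3}

\begin{defi}
A pair $(\psi,\chi)\in A^2$ is \emph{admissible} if $(f_1,\dots,f_{n-2},\psi,\chi)=\beta\circ f$ for a tame automorphism $\beta$ of $\A^n$. In this case $A=B[\psi,\chi]$.
\end{defi}

The class of admissible pairs is stable under $\mathrm{GL}_2(\kk)$, and under adding an element of $B[\chi]$ to $\psi$ or an element of $B[\psi]$ to $\chi$. None of the data of Section \ref{s2} depends on the choice of an admissible pair. The next lemma is a form of the lifting argument in \cite{EMV}.

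\begin{lem}\label{lift}
Let $(\psi,\chi)$ be admissible, let $\fb\subseteq B$ be an ideal, and let $\eta\in\fb A$. Then for every $M$ there is an admissible pair $(\psi',\chi')$ with $\psi'\equiv\psi+\eta\pmod{\fb^MA}$.
\end{lem}

\begin{proof}
By successive approximation it is enough to treat $\eta\in\fb^jA$ modulo $\fb^{j+1}A$, for $j\ge1$. In characteristic $0$ we can write $\eta=\sum b_i(\chi+\lambda_i\psi)^{m_i}$ with $b_i\in\fb^j$ and $\lambda_i\in\kk$. Apply one after another the shears
\[
(\psi,\chi)\longmapsto(\psi,\chi)+b_i(\chi+\lambda_i\psi)^{m_i}\,(1,-\lambda_i).
\]
Each of them is the identity modulo $\fb^jA$. So the total change of $\psi$ is congruent to $\eta$ modulo $\fb^{2j}A$.
\end{proof}

\begin{nota}\label{thick}
Given a nonempty closed subset $W\subseteq D$ and $M\ge2$, we put
\[
\fb=I_W\cap B,\qquad\cA=A/(\fb A+I_W^M),\qquad\fn=I_W\cA.
\]
The ideal $\fn$ is nilpotent, and $\cA/\fn=\cO(W)$. Thus $\cA$ is finite over $\kk[s]$ and over $C$. A bar denotes the image in $\cA$ of a subring of $A$.
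\end{nota}

\begin{lem}\label{nil}
There is $h\in C$ such that $h\fn\subseteq\bar C$ and $\dim(W\cap\{h=0\})<\dim W$.
\end{lem}

\begin{proof}
It suffices to show that the finite $C$-module $(\bar C+\fn)/\bar C$ vanishes at the generic point $\fq$ of every component $E$ of $p(W)$ of dimension $\dim W$. The points of $W$ over $\fq$ are generic points of components of dimension $\dim W$. So $\cA_\fq$ is Artinian, and $\fq C_\fq$ maps into $\fn_\fq$.

Let $y$ be a geometric point over $\fq$. At a point $z\in W$ over $y$, the map $W\to\pi(W)$ is an \'etale map of smooth varieties. The fiber of $\fn/\fn^2=I_W/(I_W^2+\fb A)$ at $z$ is therefore dual to
\[
\{v\in T_zZ:\ d\pi(v)\in T\pi(W)\}/T_zW\ \cong\ \ker d_z\pi .
\]
Consequently, after extension of scalars, the map $\fq C_\fq/\fq^2C_\fq\to\fn_\fq/\fn_\fq^2$ is dual to the map in Proposition \ref{second}(c). So it is surjective. The image of $\fq C_\fq$ in $\fn_\fq$ is closed under sums and products, and $\fn_\fq$ is nilpotent. Hence this image is all of $\fn_\fq$.
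\end{proof}

\begin{prop}\label{approx}
Let $g\in A$. For every closed subset $W\subseteq V$ and every $M$ there is an admissible pair $(\psi,\chi)$ such that
\[
\psi-g\in B+C+I_W^M .
\]
\end{prop}

\begin{proof}
We use Noetherian induction on $W$, the empty set being a trivial case. We may suppose that $M\ge2$. By Lemma \ref{lift} it is enough to find an admissible pair for which the image of $\psi-g$ in $\cA$ lies in $\bar B+\bar C$.

Let $W$ be finite, and let $(\psi,\chi)$ be admissible. After replacing $\chi$ by $\chi+\lambda\psi$ for a general $\lambda\in\kk$, the ring $B[\chi]$ separates the geometric points of $W$, and so it surjects onto $\cO(W)$. Adding an element of $B[\chi]$ to $\psi$, we achieve that $\psi-g\in I_W$. The function $h$ of Lemma \ref{nil} is now a unit of $\cA$. Hence $\fn\subseteq\bar C$, and we are done.

Let $\dim W>0$. Lemma \ref{leaf} provides a component $W_0$ and one of the rings $\kk[s]\subseteq B$ and $C$, which we call $\Lambda$. Let $\fq\subseteq\Lambda$ be the ideal of the image of $W_0$. The cokernel of $\Lambda\to\cO(W)$ vanishes at $\fq$, since $\cO(W)_\fq$ is a reduced Artinian ring with a single geometric point over $\fq$. With $h$ as in Lemma \ref{nil}, the finite $\Lambda$-module $\cA/h\cA$ also vanishes at $\fq$, for reasons of dimension. Choose $a\in\Lambda\setminus\fq$ which kills both modules. Then
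\[
a^2\cA\subseteq a(\bar\Lambda+\fn)\subseteq\bar\Lambda+h\fn\subseteq\bar B+\bar C .
\]
The set $W'=W\cap\{a=0\}$ is a proper closed subset of $W$, and $I_{W'}^{M'}\cA\subseteq a^2\cA$ for some $M'$. The induction hypothesis for $W'$ and $M'$ gives the required pair.
\end{proof}

\section{Proof of the main theorem}\label{s4}

\subsection{Two identities}

\begin{lem}\label{ident}
Let $R$ be a finite locally free algebra over a ring $\Lambda$, and let $a\in R$. There are elements $a^\#,a^\flat\in R$ with
\[
a^\#R\subseteq\Lambda+aR,\qquad a^\flat R\subseteq\Lambda[a],
\]
whose values at a geometric point $z$ are
\[
a^\#(z)=\prod_{z'}a(z'),\qquad a^\flat(z)=\prod_{z'}\big(a(z)-a(z')\big).
\]
Here $z'$ runs through the fiber containing $z$, counted with multiplicities, with one copy of $z$ removed.
\end{lem}

\begin{proof}
Let $P_a$ be the characteristic polynomial of $a$. Let $a^\#$ be its adjugate, so that $aa^\#=\mathrm{Nm}(a)\in\Lambda$, and put $a^\flat=P_a'(a)$. These elements have the stated values. For $b\in R$, compare the coefficients of $\varepsilon$ in the identities
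\[
(a+\varepsilon b)(a+\varepsilon b)^\#=\mathrm{Nm}(a+\varepsilon b),\qquad P_{a+\varepsilon b}(a+\varepsilon b)=0 .
\]
They give $a^\#b\in\Lambda+aR$ and $a^\flat b\in\Lambda[a]$.
\end{proof}

\subsection{A uniform exponent}
We use two facts on the integral closure $\bar J$ of an ideal $J$ in a reduced finitely generated $\kk$-algebra $R$. First, $a\in\bar J$ if $v(a)\ge v(J)$ for every homomorphism from $R$ to the ring of a discrete valuation $v$ \cite[Theorem 6.8.3]{SH}. Second, by Huneke's uniform Brian\c{c}on--Skoda Theorem \cite[Theorem 4.13]{Hun} there is an integer $l$, depending only on $R$, such that $(\bar J)^{l}\subseteq J$ for all $J$.

Let $U\subseteq B$ be the space of polynomials of degree $\le e$ in the components of $s$.

\begin{prop}\label{uniform}
There is an integer $M$ such that for every admissible pair $(\psi,\chi)$ and for all $u$ in a dense open subset of $U$, which depends on the pair,
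\[
I_V^M\subseteq B[\chi+u\psi]+C .
\]
\end{prop}

\begin{proof}
\emph{Step 1. Chains.} Consider the tuples $(z_1,\dots,z_L;\,z_1',z_3',\dots,z_L')$ with $z_i\in D$ and $z_i'\in Z$ such that
\[
p(z_i)=p(z_{i+1})\ \ (i\text{ odd}),\qquad s(z_i)=s(z_{i+1})\ \ (i\text{ even}),\qquad\rho(z_i')=\rho(z_i).
\]
They form an affine scheme which is finite over $D$ via $z_1$. Let $\Gamma^\circ$ be the subset where $z_1\notin V$, $z_{i+1}\ne z_i$ and $z_i'\ne z_i$ for all $i$. Let $\Gamma$ be its closure, so that $\dim\Gamma\le e$. If $z_1\notin V$, then no $z_i$ lies in $\Sigma$. Since the diagonal of an unramified map is open, the inequalities are closed conditions over $D\setminus V$. Thus $\Gamma\setminus\Gamma^\circ$ lies over $V$.

On $\Gamma^\circ$ the $e+1$ points $s(z_i)$, $i$ odd, are distinct. Otherwise the path $z_1,\dots,z_L$ would contain a cycle, and $z_1$ would lie in $V$. Hence the evaluation map $u\mapsto(u(z_i))_{i\text{ odd}}$ on $U$ has rank $e+1$ along $\Gamma^\circ$. Let $\fd\subseteq\cO(\Gamma)$ be the ideal of its maximal minors. For odd $i$ and $a\in A$ put $\delta_ia=a(z_i)-a(z_i')$, and let $\fa_i$ be the ideal generated by all $\delta_ia$. None of these ideals has a zero on $\Gamma^\circ$. By the Nullstellensatz there is $M_0\ge1$ with
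\begin{equation}\label{loj}
z_1^*(I_V)^{M_0}\subseteq\fd\prod_{i\text{ odd}}\fa_i .
\end{equation}
Let $\mu$ bound the degrees of $s|_D$, $p|_D$ and $\rho$. The numbers $M_0$ and $\mu$ do not involve an admissible pair.

\smallskip
\emph{Step 2. The choice of $u$.} Let $(\psi,\chi)$ be admissible. For a point of $\Gamma^\circ$ consider the $e+1$ affine linear functions
\[
\ell_i(u)=\delta_i(\chi+u\psi)=\delta_i\chi+u(z_i)\,\delta_i\psi,\qquad i\text{ odd},
\]
on $U$. If all $\delta_i\psi$ are nonzero, their common zero set has codimension $e+1$. Since $\dim\Gamma\le e$, the union of these zero sets lies in a proper closed subset $U'\subseteq U$ defined over $\kk$. Fix a $\kk$-point $u\notin U'$, and put $\chi_u=\chi+u\psi$.

Let $J$ be the largest ideal of $A$ contained in the vector space $B[\chi_u]+C$. It contains $I_D$. Lemma \ref{ident} gives two further properties.
\begin{enumerate}[(i)]
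\item The ideal $J/I_D$ of $\cO(D)$ is stable under $a\mapsto a^\#$, for each of the maps $s|_D$ and $p|_D$.
\item For $a\in B[\chi_u]$ the element $a^\flat$, formed with respect to $\rho$, lies in $J$.
\end{enumerate}

\smallskip
\emph{Step 3. A valuative estimate.} Let $K\supseteq\kk$ be an algebraically closed field with a real valuation $v$ trivial on $\kk$, valuation ring $\fo$ and maximal ideal $\fm$. For $z\in D(\fo)$ put $j(z)=\min_{a\in J}v(a(z))$ and $\omega(z)=\min_{a\in I_V}v(a(z))$. We claim that
\begin{equation}\label{est}
j(z)\le\mu^LM_0\,\omega(z).
\end{equation}
Suppose that this fails for $z=z_1$, and write $\omega=\omega(z_1)$. Then $\omega<\infty$, so $z_1\notin V(K)$.

Since our maps are finite, all points of a fiber through an $\fo$-point are $\fo$-points. Let $a$ be a general $\kk$-linear combination of generators of $J$. Then $v(a(z'))=j(z')$ for all $z'$ in a given fiber. By (i), the $s$-fiber and the $p$-fiber of a point $z\notin\Sigma(K)$ each contain a point $z'\ne z$ with $j(z')\ge j(z)/\mu$, provided that $j(z)>0$. Applying this alternately, we get a path $z_1,\dots,z_L$ as in Step 1 with
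\[
j(z_i)>\mu M_0\,\omega\qquad\text{for all }i.
\]
Next apply (ii) to a general linear combination of $f_1,\dots,f_{n-2},\chi_u$. For each odd $i$ we get a point $z_i'\ne z_i$ in the $\rho$-fiber of $z_i$ such that
\begin{equation}\label{small}
v(\delta_if_1),\ \dots,\ v(\delta_if_{n-2}),\ v(\ell_i(u))\ >\ M_0\,\omega .
\end{equation}
We have constructed an $\fo$-point of $\Gamma$ which lies in $\Gamma^\circ(K)$. By \eqref{loj}, at this point
\[
v(\fd)+\sum_iv(\fa_i)\le M_0\,\omega .
\]
The functions $f_1,\dots,f_{n-2},\chi_u,\psi$ generate $A$, so \eqref{small} forces $v(\delta_i\psi)=v(\fa_i)$. Consequently the linear part of the system $(\ell_i)$ has a maximal minor of valuation $\le M_0\,\omega$. By \eqref{small} and Cramer's rule, the system has a zero $u^*\in U\otimes\fo$ with $u^*\equiv u\pmod\fm$. Then $u^*\in U'(K)$. Reducing the equations of $U'$ modulo $\fm$, we find that $u\in U'$. This contradiction proves \eqref{est}.

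\smallskip
\emph{Step 4.} A discrete valuation extends to a real valuation of the algebraic closure. So \eqref{est} shows that the image of $I_V^{\mu^LM_0}$ in $\cO(D)$ lies in the integral closure of $J/I_D$. Let $l$ be Huneke's constant for the reduced ring $\cO(D)$. Then $I_V^M\subseteq J$ for $M=l\mu^LM_0$, and this number is independent of $(\psi,\chi)$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
We use the coordinates of Proposition \ref{second}. Let $M$ be as in Proposition \ref{uniform}, and let $g\in A$. By Proposition \ref{approx} there is an admissible pair $(\psi,\chi)$ with $\psi-g\in B+C+I_V^M$. For a general $u\in U$ we therefore have
\[
\psi-b=g+\varphi\qquad\text{with}\quad b\in B[\chi_u],\quad\varphi\in C,
\]
where $\chi_u=\chi+u\psi$. The pair $(\psi-b,\chi_u)$ is admissible. So $g+\varphi$ is the pullback of a tame coordinate of $\A^n$.

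It remains to find $\fe$. Let $\mathfrak{c}$ be the largest ideal of $A$ contained in $B[\chi_u]$; it contains $I_D$. Let $z$ be a geometric generic point of a component of $D$. The map $\rho$ is unramified at $z$, and for general $u$ the ring $B[\chi_u]$ separates $z$ from the other points of its $\rho$-fiber. So $a^\flat(z)\ne0$ for some $a\in B[\chi_u]$, while $a^\flat\in\mathfrak{c}$ by Lemma \ref{ident}. Thus the zero set of $\mathfrak{c}$ has dimension less than $e$, and $\fe=\mathfrak{c}\cap C$ is a nonzero ideal of $C$. For $\eta\in\fe$ the pair $(g+\varphi+\eta,\chi_u)$ is again admissible, which completes the proof.
\end{proof}

\end{document}
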